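\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathcal C}
\newcommand{\Hyp}{\mathbf H}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\ep}{\epsilon}
\newcommand{\til}{\widetilde}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Sharp bounds for subsurface projections of Kleinian surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minsky proved that if the curves of bounded length in a Kleinian surface group have widely spread projections to a subsurface $Y\subset S$, then $\partial Y$ is short. We prove an inequality of this kind with a universal constant, for all surfaces and all subsurfaces, and show that each of its terms has the right order. The main term is linear in the Euler characteristic. The best previous effective bound had degree $248$ and did not cover annuli.
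\end{abstract}

\maketitle

\section{Introduction}

In this paper we ask how short a geodesic in a hyperbolic 3--manifold must be when it bounds a subsurface with a large projection coefficient. Minsky \cite{M00} proved that the length tends to zero as the coefficient tends to infinity, and this became a first step toward the Ending Lamination Theorem \cite{M10,BCM}. His argument rests on Thurston's Uniform Injectivity Theorem, and hence on compactness. It gives no rate, and no control as the surface varies. We will replace it by a counting argument which gives both.

\subsection*{Statements of results}

Let $S$ be an oriented surface of finite type with $\chi(S)<0$. A \emph{Kleinian surface group} is a discrete faithful representation $\rho\colon\pi_1(S)\to\mathrm{PSL}_2(\C)$ taking loops around punctures to parabolics. Subsurfaces $Y\subset S$ are always connected, proper and essential, and are not three-holed spheres. We write
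\[
\ell=\ell_\rho(\partial Y)
\]
for the sum of the translation lengths of the boundary curves of $Y$, or for the translation length of the core if $Y$ is an annulus. Distance and diameter after projection to $Y$ are denoted $d_Y$ and $\diam_Y$ (see Section \ref{complex}).

Throughout, $c$ and $C$ denote positive \emph{universal} constants, and $A\lesssim B$ means $A\le CB$. In particular these constants do not depend on $S$ or $Y$.

\begin{thmA}
Let $\rho$ be a Kleinian surface group with end invariants $\nu_\pm$, and suppose $\ell>0$. If $Y$ is not an annulus, then
\[
d_Y(\nu_-,\nu_+)\lesssim\frac{|\chi(Y)|}{\ell}+\frac{\log(2|\chi(S)|)}{\log(2|\chi(Y)|)}.
\]
If $Y$ is an annulus, then
\[
d_Y(\nu_-,\nu_+)\lesssim 1+\frac{|\chi(S)|+\log(1+1/\ell)}{\ell},
\]
and here the logarithm can be omitted if $\rho$ is doubly degenerate.
\end{thmA}

For instance, if $S$ is a fibre of a hyperbolic 3--manifold with no geodesic shorter than $\ep\le1$, then all projection coefficients of the monodromy are at most $C|\chi(S)|/\ep$.

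As in \cite{M00}, the statement about end invariants follows from one about the set $\CC_0(\rho,L)$ of simple closed curves of $\rho$--length at most $L$. This is our main result.

\begin{thmB}
Let $\rho$ be a Kleinian surface group, let $L\ge2$, and suppose $\ell>0$. If $Y$ is not an annulus, then
\begin{equation}\label{main1}
\diam_Y(\CC_0(\rho,L))\lesssim\frac{|\chi(Y)|}{\ell}+\frac{\log(L|\chi(S)|)}{\log(2|\chi(Y)|)}.
\end{equation}
If $Y$ is an annulus, then
\begin{equation}\label{main2}
\diam_Y(\CC_0(\rho,L))\lesssim 1+\frac{|\chi(S)|+L}{\ell}.
\end{equation}
\end{thmB}

Theorem B of \cite{M00} provides some $K(S,\ep,L)$ such that $\diam_Y(\CC_0(\rho,L))\ge K$ implies $\ell\le\ep$. We see that for $\ep\le 1$ one can take
\[
K=C\,\frac{|\chi(S)|+L}{\ep}.
\]

For a fixed surface, the Length Bound Theorem of Brock--Canary--Minsky \cite{M10,BCM} estimates the lengths of short curves from both sides, but with constants whose dependence on $S$ is unknown. Effective estimates relating distance in arc and curve complexes to cusp size and to distance in the manifold were found by Futer--Schleimer \cite{FS} and Aougab--Patel--Taylor \cite{APT}. Schmalian \cite{Sch} compared twisting with cusp shape in fibred manifolds.

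The closest result to ours is due to Viaggi \cite{V}, building on Feller--Sisto--Viaggi \cite{FSV}. For $S$ closed and $Y$ non-annular with no parabolic boundary curve, he proves
\[
\ell\le\frac{C|\chi(Y)|^{248}}{d_Y(\nu_-,\nu_+)-C\log|\chi(S)|}
\]
provided $d_Y(\nu_-,\nu_+)\ge C|\chi(Y)|^{345}+C\log|\chi(S)|$. Theorem A lowers the exponent $248$ to $1$, removes the threshold $|\chi(Y)|^{345}$, and includes annuli. Theorem B extends this from the end invariants to all curves of bounded length. Viaggi also gives numerical constants and shows that $\partial Y$ is isotopic to its geodesic representative. We do neither, although our constants are computable.

\subsection*{Examples}

The following examples show that none of the terms in Theorem B can be replaced by one of smaller order. Parts (1)--(3) concern non-annular $Y$, and parts (4) and (5) concern annuli.

\begin{thmC}
Let $n\ge2$, $L\ge 2$ and $0<\ep\le1$. There are Kleinian surface groups with each of the following properties.
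\begin{enumerate}
\item $|\chi(S)|=2|\chi(Y)|=2n$, $\ell\ge\ep$, and $\diam_Y(\CC_0(\rho,2))\ge cn/\ep-C$.
\item $|\chi(S)|=2|\chi(Y)|=2n$, $\ell=n$, and $\diam_Y(\CC_0(\rho,L))\ge c\frac{\log L}{\log n}-C$.
\item $|\chi(Y)|=\ell=n$, $|\chi(S)|$ is arbitrarily large, and $\diam_Y(\CC_0(\rho,2))\ge c\frac{\log|\chi(S)|}{\log n}-C$.
\item $S$ and the annulus $Y$ are arbitrary, $\ell=\ep$, and $\diam_Y(\CC_0(\rho,L))\ge cL/\ep$, provided $L\ge C\log(2/\ep)$.
\item $S$ is any sphere with at least $C$ punctures, $Y$ is an annulus, $\ell$ is arbitrarily small, and $\diam_Y(\CC_0(\rho,2))\ge c|\chi(S)|/\ell$.
\end{enumerate}
\end{thmC}

Thus the ambient surface enters logarithmically for non-annular subsurfaces, but linearly for annuli.

\subsection*{Outline of the paper}

The idea is to use the volume of a tube of radius about $\log(|\chi|/\ell)$ around the geodesic representative of $\partial Y$. This tube is not embedded, and a point of $\Hyp^3$ may lie in many of its lifts. In Section \ref{complex} we show that the number of arcs joining those lifts, when the arcs are taken from widely separated simplices, is only linear in the number of lifts. After integration this is as good as embeddedness. Section \ref{pleated} collects what we need about pleated surfaces. Theorem B is proved in Section \ref{proofB}, Theorem A in Section \ref{proofA}, and Theorem C in Section \ref{proofC}.

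\section{Complexes of curves and sparse families of arcs}\label{complex}

We use the definitions of \cite{MM,M00}, measuring distance in 1--skeleta. For non-annular $Y$, regard all ends of $Y$ as punctures. The graph $\CC'(Y)$ has a vertex for each essential simple closed curve or simple proper arc, and an edge for each disjoint pair. The projection $\pi_Y(\gamma)$ of a curve is the set of essential components of $\gamma\cap Y$. For an annulus the vertices are the arcs crossing the compactified annular cover, and $\pi_Y(\gamma)$ consists of the lifts of $\gamma$ which cross it. The distance between distinct vertices is then one more than their intersection number.

For the rest of this section $Y$ is not an annulus.

\begin{lemma}\label{intersection}
For vertices $a,b$ of $\CC'(Y)$,
\[
d_Y(a,b)\lesssim1+\frac{\log(1+i(a,b))}{\log(2|\chi(Y)|)}.
\]
\end{lemma}

For curves and large $|\chi(Y)|$ this follows from Bowditch \cite[Corollary 2.2]{Bow}: if $2^ni(a,b)\le(|\chi(Y)|-2)^{n+1}$, then the distance is at most $2(n+1)$. For bounded $|\chi(Y)|$ it is the classical logarithmic bound \cite{Hem}. An arc can be replaced by an essential boundary curve of a neighbourhood of the arc and its ends, which multiplies $1+i(a,b)$ by a bounded factor.

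\subsection*{Lassos}

Give $Y$ a complete hyperbolic metric of finite area. Let $G=\pi_1(Y)$ act on $\Hyp^2$, with set of parabolic points $P\subset S^1$. A \emph{line} is a geodesic with both ends in $P$. For lines $u,v$, let $i(u,v)=i(v,u)$ be the finite number of $h\in G$ such that $hv$ crosses $u$. The lines with $i(u,u)=0$ are the lifts of arcs in $\CC'(Y)$. We identify them with those arcs when measuring distance.

Let $b$ be a geodesic starting at $p\in P$ whose image in $Y$ is not embedded. As in the proof of McShane's identity \cite{McS}, stop $b$ when its image first meets itself. We call the resulting initial segment $b^\circ$, and its image a \emph{lasso}. The endpoint of $b^\circ$ lies on $hb^\circ$ for some $h\ne1$, and $hp\ne p$ because $b$ and $hb$ cross. The frontier of a thin neighbourhood of the lasso is therefore an essential simple arc $\hat b$, represented by the line $(p,hp)$.

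A line crossing $(p,hp)$ must meet $b^\circ$ or $hb^\circ$. So if $b^\circ$ meets at most $n$ translates of a line $v$, then $i(\hat b,v)\le2n$. Putting $\hat u=u$ when $u$ is simple, we have for all lines
\begin{equation}\label{hats}
i(\hat u,\hat v)\le4\,i(u,v).
\end{equation}

Fix $\zeta\in S^1$ such that rays to $\zeta$ are dense in the unit tangent bundle of $Y$. No nontrivial element of $G$ fixes $\zeta$. For $p\in P$ let $\hat p$ be the arc $\hat b$ obtained from $b=(p,\zeta)$.

\begin{lemma}\label{two rays}
For each $m$ there is $D_m$, independent of $Y$, with the following property. If $u=(p,p')$ is a line with $i(u,u)\le m$, then one of $\hat p$, $\hat p'$ is within distance $D_m$ of $\hat u$.
\end{lemma}

\begin{proof}
Let $I\subset S^1$ be the closed interval bounded by $p,p'$ which omits $\zeta$. By density of the ray to $\zeta$, there is a translate $u_1=hu$ whose corresponding interval $I_1$ strictly contains $I$. Since translates are locally finite, we may choose $I_1$ minimal.

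Let $Q$ be the convex hull of $u\cup u_1$. A translate of $u$ which meets the interior of $Q$ and crosses neither $u$ nor $u_1$ would be nested between them, contradicting minimality. Hence at most $2m$ translates meet the interior of $Q$.

\smallskip\noindent\textbf{Case a:} $hI\ne I_1$.
Then $hI$ contains $\zeta$, and $I$ and $hI$ have disjoint interiors. So $I$ lies in a component of $S^1\setminus\mathrm{Fix}(h)$, on which $h$ acts as a translation. Order this component so that $h$ moves points upward, and name the endpoints so that $p<p'$. Then
\[
h^{-1}p<h^{-1}\zeta<p<p'\le hp<\zeta<hp'
\]
cannot hold, since $h^{-1}\zeta\in I$; the order is
\[
h^{-1}p<p<h^{-1}\zeta<p'\le hp<\zeta<hp'<h\zeta.
\]
Thus $b=(p,\zeta)$ crosses $hb$ at a point $w$, and crosses $h^{-1}b$ at $h^{-1}w$. Neither $hb$ nor $h^{-1}b$ has an end in the interior of $hI$, so $b$ reaches both points before it crosses $u_1$. Therefore $b^\circ$ lies in the interior of $Q$, and $i(\hat p,u)\le4m$. We conclude by (\ref{hats}) and Lemma \ref{intersection}.

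\smallskip\noindent\textbf{Case b:} $hI=I_1$.
Put $u_j=h^ju$ and $Q_j=h^jQ$. The intervals $h^jI$ increase and cover $S^1$, except perhaps for a fixed point of $h$. So $\zeta\in h^{n+1}I\setminus h^nI$ for some $n\ge1$. We name the endpoints of $u$ so that, in one component of $S^1\setminus\mathrm{Fix}(h)$,
\[
p<hp<\dots<h^np<\zeta<h^{n+1}p<h\zeta .
\]
Again $b=(p,\zeta)$ crosses $hb$ at a point $w$. Both ends of $b$ are in $h^{n+1}I$, so $hb$ reaches $w$ before it crosses $u_{n+1}$. Hence $w\in Q_1\cup\dots\cup Q_n$, and $h^{-1}w$ precedes $w$ on $b$. It follows that $b^\circ$ ends no later than $w$, and lies in the convex polygon $Q_0\cup\dots\cup Q_n$.

Let $u_1,\dots,u_s$ be those $u_j$ which $b^\circ$ meets. Then $b^\circ$ meets at most $(s+1)(2m+1)$ translates of $u$. If $s\le1$ we finish as before.

Suppose $s\ge2$, and let $x_j=h^{-j}(b\cap u_j)\in u$ for $1\le j\le s$. For $j\ge2$ the geodesic $hb$ separates $h^jp$ from the part of $b$ before $w$. So it meets $u_j$ between $h^jp$ and $b\cap u_j$. The point where it does so is $h^jx_{j-1}$. Thus $x_1,\dots,x_s$ lie in order along $u$.

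At most $(s+1)(2m+1)$ translates of $b^\circ$ meet $u$. So for some $j$, at most $3(2m+1)$ of them meet the interior of $[x_{j-1},x_j]$. Consider the path which follows $b$ from $p$ to $u_j$, follows $u_j$ to $hb$, and follows $hb$ back to $hp$. Its first and last parts project into the lasso. It therefore meets the frontier of a thin neighbourhood of the lasso at most $6(2m+1)+2$ times.

So the line $v=(p,hp)$ has $i(v,\hat p)\le12m+8$. Also $i(v,u)\le2m$, since $v$ is a side of $Q$. By (\ref{hats}) and Lemma \ref{intersection}, $\hat v$ is a bounded distance from both $\hat p$ and $\hat u$.
\end{proof}

\subsection*{Sparseness}

An \emph{arc system} is a set of pairwise disjoint arcs in $\CC'(Y)$. The point of the next statement is that the bound does not depend on $k$.

\begin{proposition}\label{sparse}
There is a universal $D$ with the following property. Let $A_1,\dots,A_k$ be arc systems such that arcs from different systems are more than $2D$ apart in $\CC'(Y)$. Then for every finite $V\subset P$, at most $7|V|$ lifts of arcs of $\bigcup A_i$ have both ends in $V$.
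\end{proposition}

\begin{proof}
Let $V_i$ be the set of $p\in V$ such that $\hat p$ is within $D$ of an arc of $A_i$. These sets are disjoint. The lifts of $A_i$ are non-crossing chords, so at most $2|V_i|$ of them have both ends in $V_i$. This accounts for at most $2|V|$ lifts in all.

Take $D\ge D_0$. By Lemma \ref{two rays}, each remaining lift of $A_i$ joins some $p\in V_i$ to a point of $V\setminus V_i$. Let $n_p$ be the number of such lifts at $p$.

Normalize so that $p=\infty$, with stabilizer generated by $z\mapsto z+1$. Let $e=(p,q)$ and $e'=(p,q')$ be two of these lifts. We claim that $|q-q'|>1$.

Otherwise consider the line $u=(q,q')$. Any line crossing $u$ either crosses $e$ or $e'$, or ends at $p$ between them. At most two translates of a given line do the latter. Since $A_i$ is an arc system, this gives $i(u,e)\le2$ and $i(u,e')\le2$, and then $i(u,u)\le6$. By Lemma \ref{two rays} and (\ref{hats}), one of $\hat q,\hat q'$ is a bounded distance from $e$. For large $D$ this contradicts $q,q'\notin V_i$, and the claim follows.

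The lifts at $p$ thus bound $n_p-1$ ideal triangles, each meeting the horoball $\{\im z>1\}$ in area at least $1$. These horoballs are disjoint for distinct $p$, and the triangles lie in the convex hull of $V$, whose area is less than $\pi|V|$. So $\sum n_p\le(1+\pi)|V|$, and the total is at most $(3+\pi)|V|$.
\end{proof}

\section{Pleated surfaces}\label{pleated}

Let $\Gamma=\pi_1(S)$ act on $\Hyp^3$ through $\rho$, with quotient $N$. Let it also act on $\Hyp^2$ through a reference metric of finite area. Fix a Margulis constant $\ep_0\le1/2$ for dimensions 2 and 3, and call a point \emph{thick} if the injectivity radius there is at least $\ep_0$. We take $\ep_0$ so small that a simple closed geodesic on a surface can meet a thin component only by being its core or by crossing its core.

\subsection*{Definitions}

If $p\in\partial\Hyp^2$ is the attracting or parabolic fixed point of $h\in\Gamma$, let $\xi(p)$ be the attracting or parabolic fixed point of $\rho(h)$. The map $\xi$ is equivariant. Since $\rho$ is discrete and faithful, points with different stabilizers have different images. For a geodesic $l$ or an ideal triangle $\Delta$ with vertices of this kind, $l^*$ and $\Delta^*$ denote the geodesic and triangle in $\Hyp^3$ spanned by the images of the vertices.

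Orient the multicurve $\partial Y$, and write $\beta^+$ for the forward endpoint of a lift $\beta$. Let $T$ be an ideal triangulation of $S\setminus\partial Y$. Spinning its edges toward the points $\beta^+$ gives a lamination of $S$ with $2|\chi(S)|$ complementary triangles. Sending each lifted triangle $\Delta$ to $\Delta^*$ gives a pleated surface, noded along the parabolic curves of $\partial Y$; see \cite[Section 3]{M00}. We denote its lift by
\[
f_T\colon\til S_T\to\Hyp^3 .
\]
Each component of $\til S_T$ is a hyperbolic plane, on which $f_T$ is 1--Lipschitz. The quotient $\til S_T/\Gamma$ has area $2\pi|\chi(S)|$.

\subsection*{Paths of surfaces}

Suppose $Y$ is not an annulus. A \emph{dominating structure} on $Y$ is a marked hyperbolic structure $\sigma$ of finite area with two properties. First, each end is a geodesic boundary component whose length is its $\rho$--length, or a cusp if that length is zero. Second, there is an equivariant 1--Lipschitz map $\til Y_\sigma\to\Hyp^3$.

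Since the translation lengths agree, such a map takes each boundary line $\beta$ isometrically onto the axis $\beta^*$. Restricting $f_T$ gives a dominating structure $\sigma_T$.

\begin{lemma}\label{path}
Any two structures $\sigma_T,\sigma_{T'}$ are joined by a continuous path of dominating structures.
\end{lemma}

\begin{proof}
By Hatcher \cite{Hat} we may assume that $T$ and $T'$ differ by a flip. Say the flip replaces the diagonal $p_1p_3$ of a lifted quadrilateral by $p_2p_4$. Choose future light-like vectors $U_i$ representing $\xi(p_i)$, and put $\lambda_{ij}=\sqrt{-\langle U_i,U_j\rangle}$ as in Penner \cite{Pen}. Ptolemy's inequality gives
\[
\lambda_{13}\lambda_{24}\le\Pi:=\lambda_{12}\lambda_{34}+\lambda_{14}\lambda_{23}.
\]
For $\lambda_{13}\le t\le\Pi/\lambda_{24}$, take the ideal quadrilateral $Q_t\subset\Hyp^2$ with light-like vertices $u_i$ whose sides have $\lambda$--lengths $\lambda_{i,i+1}$ and whose diagonals have $\lambda$--lengths $t$ and $\Pi/t$.

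Map its sides to $\Hyp^3$ by $au_i+bu_{i+1}\mapsto aU_i+bU_{i+1}$, where $a,b>0$. This is isometric on each side. It is 1--Lipschitz on their union, because $\cosh d(x,y)=-\langle x,y\rangle$ and $-\langle u_i,u_j\rangle\ge-\langle U_i,U_j\rangle$ for all $i,j$. By the Kirszbraun--Valentine theorem \cite{Val} it extends to a 1--Lipschitz map of $Q_t$.

Replace the two triangles by $Q_t$, equivariantly, gluing by these parametrizations of the sides. The horocycles in each spike match up the same points of the sides for every $t$, so the boundary lengths of the completion do not change. This gives the required path.
\end{proof}

\subsection*{Counting sheets}

The following crude estimate will take the place of Uniform Injectivity.

\begin{lemma}\label{sheets}
If $o\in\til S_T$ is thick, then the preimage under $f_T$ of the ball $B(f_T(o),t)$ has area $\lesssim|\chi(S)|^5e^{4t}$.
\end{lemma}

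\begin{proof}
Put $x=f_T(o)$, and suppose that $B(x,d)$ lies over the thin part of $N$. Then all $h\in\Gamma$ for which $hB(o,d)$ meets $B(o,d)$ lie in one cyclic group. So the part of $B(o,d)$ inside the Dirichlet domain at $o$ of a cyclic group embeds in $S$. This domain is cut out by at most two geodesics, each at distance at least $\ep_0$ from $o$, so it contains sectors of definite angle at $o$. Comparing areas gives $e^d\lesssim|\chi(S)|$.

Thus $x$ is within $\log|\chi(S)|+C$ of a thick point. Packing balls around the orbit of that point, we find that $\lesssim|\chi(S)|^4e^{4t}$ elements of $\Gamma$ move $x$ by at most $2t$. This bounds the multiplicity with which the preimage projects to $S$.
\end{proof}

\section{The proof of Theorem B}\label{proofB}

\subsection*{The non-annular case}

Let $\sigma$ be a dominating structure. Call two boundary lines of $\til Y_\sigma$ \emph{neighbours} if some point has these two, and no others, as its nearest boundary lines. The two shortest paths from such a point form an arc. As in Bowditch--Epstein \cite{BE}, these arcs descend to an arc system $A(\sigma)$, which has at most $3|\chi(Y)|$ elements. Being neighbours is an open condition, so $A(\sigma)\subset A(\sigma')$ for all $\sigma'$ near $\sigma$.

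For $e\in A(\sigma)$ let $\delta_e$ be the distance between the two lines. Define $r$ and $b_e$ by
\[
\ell\sinh r=4\pi|\chi(Y)|,\qquad \sinh b_e\,\sinh(\delta_e/2)=1 .
\]
The bisector of the two lines projects to either line as an interval of radius $b_e$, centred at the foot of the common perpendicular.

Let $t(y)$ be the distance from $y\in\partial Y$ to the cut locus along the normal. Then $\int\sinh t(y)\,dy=2\pi|\chi(Y)|$, so $t(y)\le r$ on a set of length at least $\ell/2$. For almost every $y$ in this set, the normal ends on the bisector of two neighbours with $\delta_e\le2r$. Hence
\begin{equation}\label{widths}
\sum_{e\in A(\sigma),\ \delta_e\le2r}b_e\ \ge\ \ell/8 .
\end{equation}

Following the plan of \cite{M00}, we divide the proof into two lemmas.

\begin{lemma}\label{near}
If $\gamma\in\CC_0(\rho,L)$ meets $Y$ essentially, there are $T$, $\tau\in A(\sigma_T)$ and $a\in\pi_Y(\gamma)$ with
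\[
i(a,\tau)\lesssim L|\chi(S)|^5e^{8r}.
\]
\end{lemma}

\begin{lemma}\label{diameter}
The union of the systems $A(\sigma_T)$, over all $T$, has diameter $\lesssim1+|\chi(Y)|/\ell$ in $\CC'(Y)$.
\end{lemma}

Since $r\le4\pi|\chi(Y)|/\ell$, and the last term of (\ref{main1}) is at least $1$, these lemmas and Lemma \ref{intersection} give (\ref{main1}).

\begin{proof}[Proof of Lemma \ref{near}]
Whichever $T$ we choose below, (\ref{widths}) provides $\tau\in A(\sigma_T)$ of length at most $2r$. If its shortest representative lies in the thin part of the pleated surface, then it joins two adjacent strands of $\partial Y$ crossing a thin collar. In that case we slide it to the boundary of the collar, where it has length at most $2\ep_0$.

So $\tau$ has a lift $\til\tau\subset\til Y$ of length at most $r'=2r+1$ which contains a thick point $o$. Since the orbit of $o$ is $2\ep_0$--separated,
\begin{equation}\label{local}
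\text{a unit segment in $\til Y$ meets $\lesssim e^{r'}$ lifts of $\tau$.}
\end{equation}

\smallskip\noindent\textbf{Case a:} $\gamma\subset Y$.
By (\ref{local}) it is enough to find $T$ such that $\gamma$ has $\sigma_T$--length at most $L+1$. Fix a triangulation, and let $T_n$ be its image under $n$ Dehn twists about $\gamma$.

A fixed number of lifted edges of $T_n$ cross one period of the axis of $\gamma$. Each has endpoints of the form
\[
h_1^{n}\cdots h_j^{n}p\qquad\text{and}\qquad\gamma^n(h_1')^{n}\cdots(h_k')^{n}p'.
\]
Here the $h_i$ and $h_i'$ generate the stabilizers of the further lifts of $\gamma$ crossed by the original edge, in order. Distinct lifts have no common fixed point in $\partial\Hyp^3$. So the $\xi$--images of the endpoints are $z_n$ and $\gamma^nz_n'$, where $z_n$ and $z_n'$ converge to points not fixed by $\rho(\gamma)$.

It follows that the images of all these edges pass within $o(1)$ of one point $x_n$, with $d(x_n,\gamma x_n)\le\ell_\rho(\gamma)+o(1)$. If $\rho(\gamma)$ is loxodromic, take $x_n$ to be $n/2$ periods along its axis. If it is $z\mapsto z+1$, take the point at height $n/2$ above $n/2$. Consecutive edges bound a triangle on which $f_{T_n}$ is isometric. Joining the points nearest $x_n$ on consecutive edges, we find that $\gamma$ has $\sigma_{T_n}$--length at most $L+o(1)$.

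\smallskip\noindent\textbf{Case b:} $\gamma$ crosses $\partial Y$, say $m$ times.
Choose $T$ to contain the arcs of $\gamma\setminus\partial Y$. The axis of $\gamma$ crosses a sequence of lifts $\beta_i$ $(i\in\Z)$ of $\partial Y$, with $\gamma\beta_i=\beta_{i+m}$. Each $l_i=(\beta_i^+,\beta_{i+1}^+)$ is a leaf. Call a point of $l_i$ \emph{exposed} if its image is more than $1$ from $l_k^*$ for all $k\ne i$.

We bound the exposed set by means of a pleated annulus, as in Thurston \cite{Th}. Let $q$ be the attracting point of $\gamma$, and glue the triangles $(q,\beta_i^+,\beta_{i+1}^+)^*$ in sequence along their common edges. The result is a convex region $\Omega\subset\Hyp^2$ with sides $l_i$ and a 1--Lipschitz map to $\Hyp^3$. The quotient $\Omega/\langle\gamma\rangle$ has area $\pi m$. Its remaining end is a cusp or a closed geodesic of length $\ell_\rho(\gamma)$.

Choose a maximal 1--separated set of exposed points on each $l_i$, invariantly under $\gamma$. The inward half-discs of radius $1/2$ about these points are disjoint and meet no other side. They lie in the union of $\Omega$ and the $1/2$--neighbourhood of the lifted closed geodesic. So there are $\lesssim m+L$ of them modulo $\gamma$.

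At least half of the $l_i$ lie over $Y$. Hence for one of these, which we may take to be $l_0\subset\til Y$, the exposed set is covered by $\lesssim L$ unit segments. Let $a\in\pi_Y(\gamma)$ be the corresponding arc.

There are $i(a,\tau)$ elements $h\in\pi_1(Y)$ such that $h\til\tau$ separates $\beta_0$ from $\beta_1$ and ends on neither. Each such $h\til\tau$ meets $l_0$. By (\ref{local}), $\lesssim Le^{r'}$ of them do so at exposed points.

It remains to count the others. For a lift $\beta$ of $\partial Y$ adjacent to $\til Y$, let $H_\beta$ be the part of $\til S_T$ on the far side of $\beta$. These sets are disjoint. Say that $\beta$ is \emph{close} if $f_T(H_\beta)$ comes within $r'+1$ of $f_T(o)$. In that case $H_\beta$ contains half of a unit disc mapping into $B(f_T(o),r'+2)$. By Lemma \ref{sheets}, the number of close lifts is $\lesssim|\chi(S)|^5e^{4r'}$.

Every $l_k$ with $k\ne0$ lies in $H_{\beta_0}\cup H_{\beta_1}$. So if $h\til\tau$ meets $l_0$ at a point which is not exposed, then $h^{-1}\beta_0$ or $h^{-1}\beta_1$ is close.

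Finally, the map $h\mapsto h^{-1}\beta_0$ is injective on the elements being counted. Otherwise two of the lifts $h\til\tau$ would differ by an element stabilizing $\beta_0$. In the cusped metric of Section \ref{complex}, with $\beta_0$ at $\infty$, they would be horizontal translates of one semicircle, both crossing the same vertical line. They would then cross each other, whereas $\tau$ is simple. The same holds for $\beta_1$. Therefore
\[
i(a,\tau)\lesssim Le^{r'}+|\chi(S)|^5e^{4r'}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{diameter}]
Put $R=r+4$. If a lift of an arc $e$ joins boundary lines $\beta$ and $\beta'$, let $v(e)$ be the volume of the intersection of the $R$--neighbourhoods of $\beta^*$ and $\beta'^*$ in $\Hyp^3$. We claim that every dominating structure satisfies
\begin{equation}\label{heavy}
\sum_{e\in A(\sigma)}v(e)\gtrsim e^{2R}\min\Bigl(\ell,\frac{\ell^2}{|\chi(Y)|}\Bigr).
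\end{equation}

Consider $e\in A(\sigma)$ with $\delta_e\le2r$. If $b_e\le1$, then $b_e\lesssim e^{-\delta_e/2}$. The intersection contains a ball of radius $R-\delta_e/2\ge4$, so $v(e)\gtrsim e^{2R}b_e^2$.

If $b_e\ge1$, consider the points of $\beta$ within $b_e$ of the foot. Their distance $d$ from the bisector satisfies $\sinh d\le\sinh(\delta_e/2)\cosh b_e\le\coth1$, so they are within $3$ of $\beta'$. The intersection then contains the $(R-3)$--neighbourhood of a segment of length $2b_e$, so $v(e)\gtrsim e^{2R}b_e$.

Arcs of one of these two kinds contribute at least $\ell/16$ to (\ref{widths}). This gives (\ref{heavy}), using the Cauchy--Schwarz inequality for the first kind.

Now suppose that $A(\sigma_1),\dots,A(\sigma_k)$ are as far apart as Proposition \ref{sparse} requires. For $x\in\Hyp^3$ let $V_x$ be the set of boundary lines of $\til Y$ whose axes pass within $R$ of $x$. It is finite by discreteness, and we regard it as a subset of $P$. At most $7|V_x|$ lifts of our arcs have both ends in $V_x$. Integrating this inequality over $\Hyp^3/\pi_1(Y)$ gives
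\[
\sum_{i=1}^k\ \sum_{e\in A(\sigma_i)}v(e)\ \le\ 7\int_{\Hyp^3/\pi_1(Y)}|V_x|\,dx\ =\ 7\pi\ell\sinh^2R .
\]
Comparing with (\ref{heavy}), we get $k\lesssim1+|\chi(Y)|/\ell$.

Join $\sigma_T$ to $\sigma_{T'}$ by a path $\sigma_t$ as in Lemma \ref{path}. Since $A(\sigma_t)\subset A(\sigma_{t'})$ for $t'$ near $t$, the union of the $A(\sigma_t)$ spans a connected subgraph of $\CC'(Y)$. If its diameter is at least $k(2D+3)$, it contains $k$ arcs at mutual distance at least $2D+3$. The systems containing them satisfy the hypothesis of Proposition \ref{sparse}. The bound on $k$ now proves the lemma.
\end{proof}

\subsection*{The annular case}

Let $\alpha$ be the core of $Y$. We will compare position along a lift of $\alpha$ in $\Hyp^2$ with position along the corresponding axis in $\Hyp^3$.

Choose the reference metric so that $\alpha$ has length $1$. In the upper half-plane take the lift $\beta_0=(0,\infty)$, with $\beta_0^+=\infty$ and stabilizer generated by $g(y)=ey$. Then $s(y)=\log|y|$ is the position of the projection of $y$ to $\beta_0$. The \emph{foot} of one lift on another is the foot of their common perpendicular. We write $s(\beta)$ for the position of the foot of $\beta$ on $\beta_0$.

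Let $\beta\ne\beta'$ be lifts. By the collar lemma, the half-plane of points at least as close to $\beta'$ as to $\beta$ projects to within $1/2$ of the foot of $\beta'$ on $\beta$. This gives an elementary form of Behrstock's inequality \cite{Beh}:

\begin{itemize}
\item[$(*)$] For any $y\in\Hyp^2$ and any two lifts, the projection of $y$ to one of them is within $1/2$ of the foot of the other.
\end{itemize}

In the upper half-space, with coordinates $(z,t)$, arrange that $\rho(g)$ is $z\mapsto e^\lambda z$ with $\re\lambda=\ell$. For $p$ in the domain of $\xi$ and not fixed by $g$, put
\[
u(p)=\log|\xi(p)|,\qquad\psi(p)=u(p)-\ell s(p).
\]
The function $\psi$ is $g$--invariant. Our aim is to show that, on each side of $\beta_0$, it varies by $\lesssim\ell+|\chi(S)|$ over the points that concern us.

Define $\Phi=(v,w)\colon\Hyp^3\setminus\beta_0^*\to\R^2$ by $v=\log|z|$ and $w=\log(|z|/t)$. Then $e^w$ is the hyperbolic sine of the distance to $\beta_0^*$, and $|dv\wedge dw|=e^{-w}$. Define $w_0$ by
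\[
e^{w_0}=100\,(1+|\chi(S)|/\ell).
\]
Let $U_\beta$ be the tube $\{x:\sinh d(x,\beta^*)\le e^{w_0+1}\}$, and let $\Sigma\subset U_{\beta_0}$ be the shell $\{w_0\le w\le w_0+1\}$. Finally set
\[
W=\Sigma\cap\bigcup\{U_\beta:\beta\ne\beta_0,\ |s(\beta)|\le4\}.
\]

\begin{lemma}\label{small W}
$\area\Phi(W)\lesssim\ell+|\chi(S)|$.
\end{lemma}

\begin{proof}
Let $U'_\beta$ be the 1--neighbourhood of $U_\beta$, and let $V_x=\{\beta:x\in U_\beta'\}$, a finite set. For $\beta\in V_x$, let $n(\beta,x)$ be the length of the set of points of $\beta$ within $5$ of the foot of another member of $V_x$.

The convex hull of the lines of $V_x$ in $\Hyp^2$ has area less than $2\pi|V_x|$. It contains a half-disc of definite radius at every foot, and half-discs on different lines are disjoint by the collar lemma. Taking a maximal 1--separated set of feet on each line, we get
\[
\sum_{\beta\in V_x}n(\beta,x)\lesssim|V_x|.
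\]
Integrating over $N$ gives
\[
\int_{U'_{\beta_0}/\langle g\rangle}n(\beta_0,x)\,dx\lesssim\vol(U'_{\beta_0}/\langle g\rangle)\lesssim\ell e^{2w_0}.
\]

The left side is the measure, modulo $g$, of a $g$--invariant set of pairs $(x,s)$. We may compute it in the fundamental domain $0\le s<1$ instead. There the set contains every pair with $x$ within $1$ of $W$. So the 1--neighbourhood of $W$ has volume $\lesssim\ell e^{2w_0}$, and $W$ is covered by $\lesssim\ell e^{2w_0}$ unit balls centred in $\Sigma$. The image of each under $\Phi$ has area $\lesssim e^{-w_0}$. Hence $\area\Phi(W)\lesssim\ell e^{w_0}$.
\end{proof}

Call an ideal triangle $\Delta\subset\Hyp^2$ \emph{central} if its centre $y$ has $|s(y)|\le3$. This holds if its vertices, apart from possibly one at $\infty$, lie on one side of $\beta_0$ and have $-1\le s\le2$. Whenever $\Delta^*$ is defined, put
\[
\mu(\Delta)=\area\bigl(\Delta^*\cap(\Sigma\setminus W)\bigr).
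\]

\begin{lemma}\label{triangles}
For any $\Delta$, the sum of $\mu(h\Delta)$ over those $h\in\Gamma$ for which $h\Delta$ is central is at most $7\pi$.
\end{lemma}

\begin{proof}
Fix $x\in\Delta^*$, and let $y$ be the centre of $\Delta$. Consider the elements $h$ with $|s(hy)|\le3$ and $hx\in\Sigma\setminus W$.

Suppose two of them give distinct lifts $\beta=h^{-1}\beta_0$ and $\beta'=h'^{-1}\beta_0$. Then $x\in U_\beta\cap U_{\beta'}$. By $(*)$, after interchanging $h$ and $h'$ if necessary, $|s(h\beta')-s(hy)|\le1/2$. Since $hx\in U_{h\beta'}$, this gives $hx\in W$, a contradiction.

So these elements lie in one coset $\langle g\rangle h$, and there are at most $7$ of them. Now integrate over $x\in\Delta^*$.
\end{proof}

For a triangulation $T$ of $S\setminus\alpha$, let $E_T$ be the union of the sets $\Phi(\Delta^*\cap\Sigma)$ over the central lifted triangles of $T$. Lemma \ref{triangles} gives
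\begin{equation}\label{ET}
\area(E_T\setminus\Phi(W))\le14\pi|\chi(S)|e^{-w_0}\le\ell/2 .
\end{equation}

We will show that $E_T$ is large by a linking argument. For $(v,w)$ in the strip $\R\times[w_0,w_0+1]$, the fibre $\Phi^{-1}(v,w)$ is a horizontal circle. If $l^*$ misses this circle, let $\iota(l)\in\Z/2$ be their linking number. We ignore the null set of pairs $(v,w)$ whose circle meets one of the countably many geodesics under consideration. We use two facts.

\begin{enumerate}
\item[(i)] For $l=(\infty,p)$, we have $\iota(l)=1$ exactly when $u(p)<v$.
\item[(ii)] If $\Delta^*$ misses the circle, then $\iota$ sums to zero over the sides of $\Delta$. The same holds for a region bounded by finitely many leaves of $T$ whose image under $f_T$ misses the circle.
\end{enumerate}
For the last assertion, note that there are no nodes because $\ell>0$, and that $f_T\colon\Hyp^2\to\Hyp^3$ is proper.

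\begin{lemma}\label{arcs}
There are numbers $\psi_+$ and $\psi_-$ with the following property. If $(\infty,p)$ is a lifted edge of any $T$ and $\pm p>0$, then $|\psi(p)-\psi_\pm|\lesssim\ell+|\chi(S)|$.
\end{lemma}

\begin{proof}
We treat $p>0$. Let $J_T$ be the smallest interval containing $u(p)$ for all edges $(\infty,p)$ of $T$ with $p>0$ and $0\le s(p)\le2$. It contains $u(p)$ and $u(gp)$ for some $p$, so $|J_T|\ge\ell$.

All triangles in the region between two such edges are central. So (i) and (ii) show that $E_T$ contains almost all of $J_T\times[w_0,w_0+1]$. By (\ref{ET}), $\Phi(W)$ contains at least half of this rectangle.

Triangulations differing by a flip share one of these edges, so their intervals meet. Hence $J=\bigcup_TJ_T$ is an interval. Any compact subinterval of its interior is covered by finitely many $J_T$, which we may choose so that no point lies in more than two. Thus $|J|\le4\area\Phi(W)$. The lemma follows from Lemma \ref{small W} and the $g$--invariance of $\psi$.
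\end{proof}

\begin{lemma}\label{curves}
Every simple closed curve $\gamma$ crossing $\alpha$ has a lift with endpoints $q_-<0<q_+$ such that $|\psi(q_\pm)-\psi_\pm|\lesssim\ell+|\chi(S)|$.
\end{lemma}

\begin{proof}
Let $m=i(\gamma,\alpha)$, and let $T$ contain the arcs of $\gamma\setminus\alpha$. Let $p_i$ $(i\in\Z)$ be the forward endpoints of the lifts of $\alpha$ crossed by the axis of $\gamma$, in order. Let $q$ be the attracting point of $\gamma$, and put $\Delta_i=(q,p_i,p_{i+1})$.

For $0\le i<m$ choose $h_i\in\Gamma$ with $h_ip_i=\infty$ and $0\le s(h_ip_{i+1})<1$. The interval cut off from $\beta_0$ by another lift has $s$--length at most $1$. So the triangles $h_i\Delta_k$ with $k\ge i$ are all central. As $i$ and $k$ vary they are distinct translates of $\Delta_0,\dots,\Delta_{m-1}$, because $p_0,\dots,p_{m-1}$ lie in distinct $\langle\gamma\rangle$--orbits. Lemma \ref{triangles} gives
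\[
\sum_{i=0}^{m-1}\ \sum_{k\ge i}\mu(h_i\Delta_k)\le7\pi m.
\]
Thus the inner sum is at most $15\pi$ for more than half of the crossings $i$.

Take such a crossing, and translate and renumber so that $i=0$ and $h_0=1$. Let $E$ be the union of $E_T$ and the sets $\Phi(\Delta_k^*\cap\Sigma)$ for $k\ge0$. Then
\[
\area E\le\area\Phi(W)+\ell/2+1 .
\]

Consider a point $(v,w)$ of the strip outside $E$. For $k\ge1$ the leaf $(p_k,p_{k+1})$ bounds a half-plane all of whose triangles are central, so $\iota(p_k,p_{k+1})=0$. Also $\iota(p_k,q)=0$ for large $k$, since $\xi(p_k)\to\xi(q)\ne\infty$. Summing (ii) over the triangles $\Delta_k$ now gives $\iota(\infty,q)=\iota(\infty,p_1)$. By (i), $v$ is not between $u(q)$ and $u(p_1)$.

It follows that $|u(q)-u(p_1)|\le\area E$. Since $|s(q)-s(p_1)|\le1$, Lemmas \ref{small W} and \ref{arcs} give the required estimate for $q$.

The same argument applies to $\gamma^{-1}$, again at more than half of the crossings. So some crossing serves for both endpoints.
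\end{proof}

We can now prove (\ref{main2}). Let $\gamma\in\CC_0(\rho,L)$ cross $\alpha$, and take the lift given by Lemma \ref{curves}. We claim that
\begin{equation}\label{overlap}
\Lambda:=|u(q_+)-u(q_-)|\le2L+4\ell+C .
\end{equation}
If $\rho(\gamma)$ is parabolic then $\Lambda=0$. Otherwise rescale so that its fixed points have absolute values $e^{\pm\Lambda/2}$. For $\Lambda\ge1$, a matrix $I+O(e^{-\Lambda/2})$ conjugates $\rho(\gamma)$ to a diagonal matrix of norm at most $e^{L/2}$. Hence $\rho([g,\gamma])$ and $\rho([g^2,\gamma])$ are both $I+O(e^{2\ell+L-\Lambda/2})$. If (\ref{overlap}) failed, they would commute by the Margulis lemma. But $g$ and $\gamma$ generate a free group of rank two, in which these commutators do not commute.

Put $\mathrm{tw}(\gamma)=s(q_+)-s(q_-)$. By Lemma \ref{curves} and (\ref{overlap}),
\[
\bigl|\ell\,\mathrm{tw}(\gamma)+\psi_+-\psi_-\bigr|\lesssim\ell+|\chi(S)|+L ,
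\]
and $\psi_\pm$ do not depend on $\gamma$. Counting intersections in the annular cover shows that $d_Y(\gamma,\gamma')\le|\mathrm{tw}(\gamma)-\mathrm{tw}(\gamma')|+C$. This gives (\ref{main2}), and completes the proof of Theorem B. \qed

\section{The proof of Theorem A}\label{proofA}

We take the definition of $\pi_Y(\nu_\pm)$ from \cite[Section 5]{M00}. It uses the parabolic curves, the ending laminations, and the shortest curves of the conformal boundary which meet $Y$. As shown there, $\pi_Y(\nu_\pm)$ lies within distance $1$ of $\pi_Y(\CC_0(\rho,L))$ once $L$ bounds the $\rho$--lengths of those shortest curves, and of a sequence of curves converging to each ending lamination. It remains to estimate $L$.

A hyperbolic surface $X$ of finite area has a pants decomposition by curves of length $\lesssim|\chi(X)|$; see Buser \cite[Chapter 5]{Bus}. Applying this to pleated surfaces exiting a degenerate end gives curves of length $\lesssim|\chi(S)|$ converging to its lamination.

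On the conformal boundary, Bers' inequality \cite{Bers} says that $\rho$--length is at most twice hyperbolic length. If $Y$ meets a component of the conformal boundary, it meets a parabolic curve or a curve of the short pants decomposition, unless it is an annulus around one of the pants curves. Apart from this exception we may therefore take $L=C|\chi(S)|$.

In the exceptional case the core of $Y$ has hyperbolic length at least $\ell/2$. The adjacent pairs of pants then contain a curve crossing it, of length $\lesssim|\chi(S)|+\log(1+1/\ell)$. This case does not occur if $\rho$ is doubly degenerate. Theorem A now follows from Theorem B. \qed

\section{The proof of Theorem C}\label{proofC}

We write $T_\gamma$ for the Dehn twist about $\gamma$. We write $Q(X,X')$ for the quasi-Fuchsian group with conformal boundary $X\sqcup X'$.

\subsection*{A sequence of curves}

Let $S_0$ be closed of genus two, and let $\alpha$ cut off a one-holed torus $Y_0$. Take curves $a,b,\eta\subset Y_0$ with $i(a,b)=1$ and $[\eta]=[a]-[b]$. Fix a hyperbolic metric $X$ in which $\alpha$ and $\eta$ have length $1$.

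Let $S\to S_0$ be a $\Z/n$--cover in which $a$ and $b$ both have monodromy $1$. The preimage $Y$ of $Y_0$ is an $n$--holed torus. The preimages $\til a,\til b$ are connected and fill $Y$, and $\eta$ has a homeomorphic lift $\til\eta$. For a large universal integer $M$, the map $\phi=T_a^{nM}T_b^{-nM}$ lifts to $\til\phi=T_{\til a}^MT_{\til b}^{-M}$. We claim that
\begin{equation}\label{progress}
d_Y(\til\eta,\til\phi^k\til\eta)\ge k-C .
\end{equation}

The argument is standard; compare Aougab--Taylor \cite{AT}. Put $\gamma_{2j}=\til\phi^j\til a$ and $\gamma_{2j-1}=\til\phi^j\til b$. Consecutive curves fill $Y$, and $\gamma_{j+1}=T_{\gamma_j}^{\pm M}\gamma_{j-1}$. Behrstock's inequality, which holds with a universal constant \cite{Beh,Man}, gives by induction $d_{\gamma_j}(\gamma_i,\gamma_l)\ge M-C$ for $i<j<l$.

By Webb \cite{Webb}, a geodesic in the curve graph all of whose vertices cross $\gamma_j$ has universally bounded projection to $\gamma_j$. So for each $0<j<2k$, a geodesic from $\gamma_0$ to $\gamma_{2k}$ has a vertex missing $\gamma_j$. A curve missing $\gamma_i$ crosses $\gamma_{i+1}$, and by the projection estimate it cannot miss any later $\gamma_l$. These vertices are therefore distinct. Distances in the curve graph and in $\CC'(Y)$ agree up to a factor of $2$, and $i(\til\eta,\til a)=1$. This proves (\ref{progress}).

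\subsection*{Part (1)}

Let $\rho_0=Q(X,\phi^kX)$, and let $\rho$ be its restriction to $\pi_1(S)$. By Bers' inequality, $\til\eta$ and $\til\phi^k\til\eta$ lie in $\CC_0(\rho,2)$.

We apply the Length Bound Theorem \cite{BCM}, together with \cite[Theorem 9.1]{M10}, on the fixed surface $S_0$. Since $\alpha$ has length $1$ on the conformal boundary, it says the following. Either $\ell_{\rho_0}(\alpha)\ge c$, or the complex length $\lambda$ of $\alpha$ is such that $2\pi i/\lambda$ lies within bounded hyperbolic distance of $x+iy$. Here $|x|\le d_\alpha(X,\phi^kX)+C$, and $y-1$ is the sum of the large coefficients $d_Z(X,\phi^kX)$ over non-annular $Z$ with $\alpha\subset\partial Z$.

Only $Z=Y_0$ can contribute, and the Farey graph shows that $y$ is comparable to $k$, uniformly in $n$. Each of the $2k$ factors of $\phi^k$ fixes one of two given curves crossing $\alpha$, so $|x|\lesssim k$. Hence $\ell_{\rho_0}(\alpha)\ge c/k$, and so $\ell\ge cn/k$. Take $k=\lfloor cn/\ep\rfloor$ and apply (\ref{progress}).

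\subsection*{Part (2)}

Let $\rho$ be the Fuchsian group of the lift of $X$ to $S$, so that $\ell=n$. The length of a simple curve in $Y_0$ is comparable to the norm of its homology class. So $\til\phi^k\til\eta$ has length at most $(Cn)^{2k}$. Take the largest $k$ for which this is at most $L$, and apply (\ref{progress}).

\subsection*{Part (3)}

Let $G$ be the Fuchsian group of $Y$ in the same metric. The quotient of its domain of discontinuity in $\partial\Hyp^3$ is the double of $Y$, an $n$--fold cover of a fixed surface. Let $e$ be a lift to $Y$ of the arc of $Y_0$ disjoint from $\phi^k\eta$. Push a finger of $\partial Y$ along $e$, in one half of the double, until its tip almost touches $\partial Y$ again.

Since $e$ has length at most $(Cn)^{2k}$, we can space the strands at least $(Cn)^{-2k}$ apart. We can therefore follow the resulting multicurve by closed chains of at most $(Cn)^{Ck}$ round discs, with consecutive discs tangent and all others disjoint. Arrange that the disc at the tip, and a disc facing it across the gap, have neighbouring lifts whose planes in $\Hyp^3$ are at most $1$ apart.

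The reflections in all the lifted discs generate a discrete free product of groups of order two, whose fundamental polyhedron is preserved by $G$. Together with $G$ they generate a discrete group. It is isomorphic to the group obtained from chains with the same numbers of discs, placed symmetrically along $\partial Y$. The orientation-preserving part of the latter is a Fuchsian lattice $\pi_1(S)$, for a new surface $S\supset Y$. The punctures of $S$ correspond to the tangencies, and $|\chi(S)|$ is $2n$ plus the number of discs.

We obtain a Kleinian surface group which restricts to $G$ on $\pi_1(Y)$. The product of the reflections in the two distinguished discs has length at most $2$. It is represented by a simple closed curve, the double of an arc extending $e$. Since $\til\eta$ has length $1$, (\ref{progress}) gives $\diam_Y(\CC_0(\rho,2))\ge k-C$, while $|\chi(S)|\le(Cn)^{Ck}$.

\subsection*{Part (4)}

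Extend the core $\alpha$ of $Y$ to a pants decomposition. Take a Fuchsian group in which $\alpha$ has length $\ep$ and the other pants curves have length $1$. Some curve $\gamma$ of length $\lesssim\log(2/\ep)$ crosses $\alpha$ once or twice. Then $T_\alpha^j\gamma\in\CC_0(\rho,L)$ for $0\le j\le L/4\ep$.

\subsection*{Part (5)}

We use the exterior of the three-component chain link. By Kin--Kojima--Takasawa \cite[Section 1.3 and Lemma 2.2]{KKT}, the class $(1,n,0)$ lies over a fixed fibred face for all $n\ge1$, and its fibre $Z$ is a sphere with $n+3$ holes. On the first cusp, $Z$ has a single boundary curve $\alpha$, of slope $-n$, at which the stable foliation has one prong.

The closed orbit $\delta$ of the suspension flow through this prong has a slope independent of $n$, by Fried \cite{Fri}. It meets every slope $-n$ once, so it is the meridian. Let $g$ represent $\alpha$, and normalize the cusp group so that $g$ is $z\mapsto z+1$. Then $\delta$ is $z\mapsto z+\tau$, where $\tau=\pm1/(n-\kappa)$ for a fixed non-real number $\kappa$. Thus
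\begin{equation}\label{skew}
|\re\tau|\ge cn\,|\im\tau|>0
\end{equation}
for large $n$. Fix such an $n$. Bounds in the rest of the argument may depend on it.

Conjugation by $\delta$ on $\pi_1(Z)$ is induced by a monodromy $\phi$ which is the identity on $\alpha$. Form $S$ by gluing a twice-punctured disc $Z'$ to $Z$ along $\alpha$, regarding the other holes as punctures. Extend $\phi$ by the identity, and let $Y$ be the annulus around $\alpha$.

For $k\ge1$ let $j$ be the integer nearest $-k\re\tau$. Let $\Theta$ be the mapping class which acts by conjugation by $g^j\delta^k$ on $\pi_1(Z)$ and trivially on $\pi_1(Z')$. Fix a curve $\gamma$ crossing $\alpha$ and a metric $X$ in which it has length $1$, and put $\rho_k=Q(X,\Theta X)$. Both $\gamma$ and $\Theta\gamma$ lie in $\CC_0(\rho_k,2)$. Since $\delta$ fixes the ideal endpoints of the lifted prongs,
\begin{equation}\label{twist}
d_Y(\gamma,\Theta\gamma)=|j|+O(1)=k|\re\tau|+O(1).
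\end{equation}

It remains to estimate the complex length $\lambda$ of $\rho_k(g)$. Both $\rho_k$ and $\rho_k\circ\Theta$ lie in Bers slices, which are precompact \cite{Bers}. Since $d_Z(\gamma,\Theta\gamma)\to\infty$, Theorem B shows that $g$ is parabolic in every limit. So we may take $\lambda\to0$.

The restrictions of $\rho_k\circ\phi^i$ to $\pi_1(Z)$, for $0\le i\le k$, are also precompact up to conjugacy. Indeed $\phi$ is pseudo-Anosov on $Z$, so the coefficients of the pair $(X,\Theta X)$ are bounded in every subsurface other than $Z$ and $Y$. The part of the model manifold over $Z$ therefore contains copies of $Z$ of bounded geometry, marked by the $\phi^i$. The Lipschitz Model Theorem \cite{M10} maps these to the quotient manifold with a uniform Lipschitz constant.

Any limit of these restrictions with $i\to\infty$ and $k-i\to\infty$ gives bounded length to a whole $\phi$--orbit of curves. Its ending laminations are then those of $\phi$. By the Ending Lamination Theorem \cite{BCM}, it is the fibre group or its mirror image. Both are invariant under $\phi$, so for a given large $k$ the same one is approached throughout the middle range of $i$. Replacing $\tau$ by $\bar\tau$ if necessary, we may assume it is the fibre group.

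Put $\omega=2\pi i/\lambda$. On the complement of the fixed points of $\rho_k(g)$ there is a coordinate with values in $\C/\omega\Z$ in which $g$ is translation by $1$. As $g$ becomes parabolic, differences in this coordinate have representatives converging to differences in the normalized parabolic coordinate. Let $p$ and $p'$ be fixed points of puncture elements of $\pi_1(Z)$ and $\pi_1(Z')$, and write $z(p)$ for the coordinate of $\xi(p)$.

The differences $z(\phi^{i+1}p)-z(\phi^ip)$ have bounded representatives, which tend to $\tau$ as $i$ and $k-i$ tend to infinity. Summing them gives
\[
z(\Theta p)-z(p)\equiv j+k\tau+o(k)\pmod\omega .
\]
On the other hand $\Theta p'=p'$. So $z(p)-z(p')$ and $z(\Theta p)-z(p')$ have bounded representatives, by precompactness of $\rho_k$ and $\rho_k\circ\Theta$.

By the choice of $j$, it follows that $ik\im\tau+o(k)$ is a nonzero integer multiple of $\omega$. Therefore
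\[
\ell=\re\lambda\ge\frac{2\pi-o(1)}{k|\im\tau|}.
\]
With (\ref{skew}) and (\ref{twist}), this gives $\ell\,\diam_Y(\CC_0(\rho_k,2))\ge cn$ for large $k$. Since $|\chi(S)|=n+2$, the proof is complete. \qed

\end{document}
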